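# A short proof of the equilibrium theorem for pricing in the dark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawkins, Han and Xu determined the best value function for a buyer to imitate against a seller who sets linear prices. We prove their theorem with two short chains of inequalities. One bounds the buyer's payment from below, and the other shows that a Leontief function attains the bound. The same argument gives their theorem on concave pricing. We also clarify the role of a boundary assumption in the original proof.

## 1. Previous work and what is new

In the game of Dawkins, Han and Xu [1], a buyer commits to a possibly false value function, and a seller prices optimally against it. Their main result, Theorem 1 of [1], says that an explicit Leontief function is optimal for the buyer. It also gives the resulting prices, trade and payoffs.

The only proof I know of is in [1, Appendix C]. It has four stages.

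1. The seller's price is identified with a revenue-maximizing supergradient. This extends a lemma of Roth, Ullman and Wu [2], and the proof of the extension is omitted.
2. For each target bundle, the buyer's problem is written as an optimization problem over functions.
3. An optimal function is exchanged for a Leontief function. The supergradients of the latter are computed, and feasibility is checked in three cases.
4. The resulting linear program is pruned and solved.

**What is new.** The proof in Section 3 needs no characterization of optimal prices, no optimization over functions, no three-case feasibility check and no linear program. The main saving comes from one observation: *a buyer never pays more than his reported value*. This bounds the seller's profit against a Leontief report at all prices at once, so we never have to work out what the buyer purchases at other prices. The lower bound applies directly to every report, so no exchange argument is needed.

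The proof in [1] assumes that reports have supergradients everywhere, including on the boundary. We prove the theorem under that assumption for every non-decreasing cost. We also prove it without that assumption when the cost is continuous, or when infinite prices are allowed. If none of these three conditions holds, the statement can be false (Section 4).

**Credit.** The Leontief function, and the seller's deviation from a bundle $x$ to a fraction $\alpha x$, come from [1]. Inequality (2) below is the textbook revealed-preference argument for the law of demand. Characterizing the outcomes that a deceptive follower can induce, and then optimizing over them, is the approach of Birmpas et al. [3] to finite Stackelberg games.

## 2. The model and the theorem

Inequalities between vectors are coordinatewise. The set of bundles $X\subseteq\mathbb R^d_+$ is closed and convex, contains $0$, and has positive measure. In particular it has nonempty interior. The seller's cost $c:X\to\mathbb R$ is non-decreasing, with $c(0)=0$. The buyer's true value is $v:X\to\mathbb R$. It is concave in [1], but we will not need this.

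- A **report** is a concave non-decreasing function $u:X\to\mathbb R$ with $u(0)=0$.
- A **sale** under $u$ is a pair $(p,x)\in\mathbb R^d_+\times X$ such that $x$ maximizes $u(y)-p\cdot y$ over $y\in X$. We say that $p$ *sells* $x$. Equivalently, $p$ is a non-negative supergradient of $u$ at $x$.
- An **outcome** of $u$ is a sale that maximizes the seller's profit $p\cdot x-c(x)$ among all sales under $u$.
- An **equilibrium** is a triple $(u,p,x)$ that maximizes the buyer's surplus $v(x)-p\cdot x$, subject to $(p,x)$ being an outcome of $u$.

These are the tie-breaking conventions of [1]. The buyer's ties go to the seller, and a bundle counts as induced whenever it weakly maximizes her profit.

Define
$$
\pi(x)=\sup_{0\le\alpha<1}\frac{c(x)-c(\alpha x)}{1-\alpha}\in[0,\infty].
$$
Then $\pi(0)=0$, and for every real $t$,
$$
t\ge\pi(x)\quad\Longleftrightarrow\quad t-c(x)\ \ge\ \alpha t-c(\alpha x)\ \text{ for all }\alpha\in[0,1].\tag{1}
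$$

We assume **at least one** of the following.

- **(S)** Reports are required to have a non-negative supergradient at every point of $X$.
- **(C)** The cost $c$ is continuous.

Condition (S) is the setting of the original proof. Appendix B of [1] takes supergradients to exist at every point of $X$, and Appendix C uses them as prices available to the seller.

**Theorem** ([1, Theorem 1], with a converse). *Let $x^*$ maximize $v-\pi$ over $X$. Put $t^*=\pi(x^*)$ and*
$$
u^*(y)=t^*\min\Big\{\frac{y_1}{x^*_1},\dots,\frac{y_d}{x^*_d},\,1\Big\},
$$
*omitting any ratio with $x_i^*=0$. Then $(u^*,p,x^*)$ is an equilibrium for every $p\ge0$ with $p\cdot x^*=t^*$. Thus $u^*$ is an optimal report, and:*

1. *Every such $p$ is optimal for the seller. This includes $p_i=\lambda_it^*/x_i^*$ for every probability vector $\lambda$ on the nonzero coordinates of $x^*$, with any prices on the other coordinates.*
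2. *At every such $p$, the bundle $x^*$ is a best response, no best response is better for the seller, and the payment is $t^*$.*
3. *The buyer's surplus is $v(x^*)-t^*$, and the seller's profit is $t^*-c(x^*)$.*

*Conversely, in every equilibrium $(u,p,x)$, the bundle $x$ maximizes $v-\pi$ and the payment is $\pi(x)$.*

In [1], $t^*$ is written $p^*$ and profit is called revenue. The statement there presupposes that $x^*$ exists. The converse shows that otherwise there is no equilibrium.

## 3. The proof

We use one standard fact: a finite concave function on a convex set has a supergradient at every interior point [4, Theorem 23.4]. If the function $u$ is non-decreasing, such a supergradient $q$ at $y$ is non-negative, since $0\le u(y+\delta e_i)-u(y)\le\delta q_i$ for small $\delta>0$. So every interior bundle is sold by some price vector.

### Step 1. No report obtains $x$ for less than $\pi(x)$

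Let $(p,x)$ be an outcome of a report $u$. Put $t=p\cdot x$, and fix $\alpha\in[0,1)$.

Let $(q,y)$ be any sale with $y\ge\alpha x$, or equivalently $y\ge\frac{\alpha}{1-\alpha}(x-y)$. The buyer chooses $x$ at prices $p$ and $y$ at prices $q$, so
$$
p\cdot(x-y)\ \le\ u(x)-u(y)\ \le\ q\cdot(x-y).\tag{2}
$$
Using in turn the seller's optimality, $q\ge0$, and (2),
$$
t-c(x)\ \ge\ q\cdot y-c(y)\ \ge\ \tfrac{\alpha}{1-\alpha}\,q\cdot(x-y)-c(y)\ \ge\ \tfrac{\alpha}{1-\alpha}\,p\cdot(x-y)-c(y).\tag{3}
$$

Under (S), take $y=\alpha x$. Under (C), fix $z\in\operatorname{int}X$, take $y=\alpha x+\varepsilon z$, and let $\varepsilon\downarrow0$. These bundles can be sold, because for $0<\varepsilon\le1-\alpha$ they lie in the open set $\alpha x+\varepsilon\operatorname{int}X\subseteq X$.

Either way, (3) gives $t-c(x)\ge\alpha t-c(\alpha x)$. By (1), $t\ge\pi(x)$.

### Step 2. The Leontief report obtains $x$ for $\pi(x)$

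Let $x\in X$ have $t=\pi(x)<\infty$. Put
$$
m(y)=\min\big(\{1\}\cup\{y_i/x_i:x_i>0\}\big),\qquad u(y)=t\,m(y).
$$
Then $0\le m(y)\le1$ and $m(y)\,x\le y$. The function $u$ vanishes at $0$ and is a minimum of finitely many non-decreasing affine functions. It is therefore a report, and it is allowed under (S).

Take any $p\ge0$ with $p\cdot x=t$. Such a $p$ exists, since $t=0$ when $x=0$. For all $y\in X$,
$$
u(y)=p\cdot\big(m(y)\,x\big)\le p\cdot y,
$$
with equality at $y=x$. So $(p,x)$ is a sale, with profit $t-c(x)$.

In any sale $(q,y)$ we have $q\cdot y\le u(y)$, because the buyer could have bought nothing. By this, the monotonicity of $c$, and (1),
$$
q\cdot y-c(y)\ \le\ m(y)\,t-c\big(m(y)\,x\big)\ \le\ t-c(x).\tag{4}
$$
So $(p,x)$ is an outcome of $u$.

### Conclusion

By Step 1, an outcome with bundle $x$ gives the buyer at most $v(x)-\pi(x)$. By Step 2, he can obtain exactly this surplus whenever it is finite. Hence a report and one of its outcomes form an equilibrium if and only if the bundle $x$ maximizes $v-\pi$ and the payment is $\pi(x)$.

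Step 2 with $x=x^*$ shows that every triple $(u^*,p,x^*)$ in the theorem is of this kind. Items 1–3 restate that $(p,x^*)$ is an outcome with payment $t^*$. ∎

## 4. Complements

The proof above does not depend on this section.

### The boundary assumption

**Some assumption is necessary.** No finite price makes a buyer with value $\sqrt y$ buy nothing, as noted in [5]. This yields a counterexample when (S) and (C) are both dropped.

Let $X=[0,1]$ and $v(y)=2y$. Let $c(0)=0$ and $c(y)=1$ for $y>0$. Then $\pi=c$, so the formula predicts a surplus of $1$.

Suppose the buyer reports $\sqrt y$. At a price $p\le\frac12$ he buys $1$ and pays $p$. At a price $p>\frac12$ he buys $1/(4p^2)$ and pays $1/(4p)$. The seller's cost is $1$ at every price, so she chooses $p=\frac12$. The buyer's surplus is $\frac32>1$.

**The sign condition in (S) can be omitted.** Suppose $u$ has a supergradient $g$, of any sign, at the point $y=\alpha x$ of Step 1. Let $q_\varepsilon\ge0$ sell the interior bundle $y+\varepsilon z$. Then
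$$
0\le\varepsilon\,q_\varepsilon\cdot z\le u(y+\varepsilon z)-u(y)\le\varepsilon\,g\cdot z.
$$
So $u(y+\varepsilon z)\to u(y)$ as $\varepsilon\downarrow0$. The vectors $q_\varepsilon$ are bounded, since every $z_i$ is positive. Any limit point of them is non-negative and sells $y$, which is all that Step 1 requires.

**With infinite prices, neither (S) nor (C) is needed.** Section 4 of [1] informally allows a price of $\infty$. Suppose prices range over $[0,\infty]^d$, with $\infty\cdot0=0$. Step 2 is unchanged.

In Step 1, pricing every good at $\infty$ gives profit $0$, which settles $\alpha=0$. For $\alpha>0$ and $x\ne0$, price the goods with $x_i=0$ at $\infty$ and work in the orthant of the remaining goods. On that orthant, define
$$
U(w)=\sup\{u(y):y\in X,\ y\le w\}.
$$
This is finite, because $u$ lies below an affine function. It is concave and non-decreasing, and it equals $u$ at points of $X$. The point $\alpha x$ is interior to this orthant, so $U$ has a non-negative supergradient there. These prices sell $\alpha x$, and (2) and (3) apply with $y=\alpha x$.

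### Remaining ties

The buyer can avoid relying on the seller's tie-breaking, at an arbitrarily small cost. Let $x\ne0$, and run Step 2 with any $t>\pi(x)$. The last inequality in (4) is now strict unless $m(y)=1$. So *every* outcome delivers a bundle $y\ge x$, at payment exactly $t$. If $v$ is non-decreasing, the buyer gets at least $v(x)-t$.

### Nonlinear prices

Let the seller choose from any class of tariffs $P:X\to\mathbb R$ with $P(0)=0$, provided it contains all the concave non-decreasing ones. Define sales, outcomes and equilibria with $P(y)$ in place of $p\cdot y$.

**Corollary.** *The theorem holds for every such class, without (S) or (C).*

*Proof.* Step 2 is unchanged, since (4) uses only $P(y)\le u(y)$. For Step 1, let $(P,x)$ be an outcome of $u$, with payment $t=P(x)\le u(x)$. The tariff $u$ makes every bundle a best response. It therefore sells $\alpha x$ for $u(\alpha x)\ge\alpha u(x)\ge\alpha t$. Thus $t-c(x)\ge\alpha t-c(\alpha x)$, and (1) gives $t\ge\pi(x)$. The conclusion follows as before. ∎

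For the class of concave non-decreasing tariffs, this is Theorem 5 of [1].
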